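\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\Bott}{\operatorname{Bott}}
\newcommand{\bott}{\operatorname{bott}_1}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Basic Homotopy Lemma with sharp length]{The Basic Homotopy Lemma with Universal Constants and Sharp Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact metric space, let $A$ be a unital separable simple $C^*$-algebra of tracial rank zero, possibly a matrix algebra, and let $h:C(X)\to A$ be a unital homomorphism with sufficiently dense spectrum. Let $u\in A$ be a unitary which commutes with $h$ up to $\dt$ and has vanishing Bott map. We show that, once $\dt$ is below a bound independent of $A$ and $h$, there is a path of unitaries from $u$ to $1$ which commutes with $h$ up to $\ep$ and has length at most
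$$2\pi+\ep+K\dt/m.$$
Here $m$ is the least tracial measure of a ball of a fixed radius. Thus the measure distribution in Lin's Basic Homotopy Lemma affects the length of the path but not its existence. We prove that $2\pi$ cannot be lowered, which answers a question of Lin, and that the order $\dt/m$ is attained on every polyhedron of dimension at least two. For polyhedra, and algebras which are purely infinite simple or infinite dimensional simple of tracial rank zero, we also obtain paths with commutators $O(\dt)$.
\end{abstract}

\maketitle

\part*{Prelude}

\section{Introduction}

Let $u$ be a unitary in the identity component of a unital $C^*$-algebra $A$ of real rank zero. By \cite{LFU}, a path of length $\pi+\ep$ suffices to move $u$ to $1$. Now suppose that $u$ almost commutes with a homomorphism $h:C(X)\to A$, and that the whole path is required to do so. Then the Bott map $\Bott(h,u)$ has to vanish. If it does, is there a path, and how long must it be?

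For the circle, Bratteli, Elliott, Evans and Kishimoto \cite{BEEK} found paths of bounded length. Lin \cite[Theorems 8.3 and 11.3]{L} extended their Basic Homotopy Lemma to monomorphisms $h$ on all compact metric spaces, with length $2\pi+\ep$, when $A$ is simple and either is purely infinite or has tracial rank zero. In the second case the admissible size $\dt$ of the commutators depends on a \emph{measure distribution}, that is, on prescribed lower bounds for the measures $\mu_{\tau\circ h}$ of balls. A dependence on $h$ or on such a distribution is also present in the versions for other codomains in \cite{Ltr1,M,LN}.

It is shown in \cite[Theorem 9.5]{L} that $\dt$ cannot be universal if $\dim X\ge2$. That theorem, however, only excludes paths of bounded length. We show that paths do exist with a universal $\dt$, and we determine the order of their length. Put
$$
m_\eta(h)=\inf\{\mu_{\tau\circ h}(O(x,\eta)):x\in X,\ \tau\in T(A)\},
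$$
where $O(x,\eta)$ is the open ball. For $A$ simple of tracial rank zero, compactness shows that $m_\eta(h)>0$ whenever the spectrum of $h$ meets every open $\eta$-ball.

Our main result is Theorem \ref{main}. Given $\ep>0$ and a finite set $\mathcal F\subset C(X)$, it provides $\dt_0,\eta,K>0$ and finite sets $\mathcal G\subset C(X)$, $\mathcal P\subset\underline K(C(X))$, all independent of $A$ and $h$. If $m_\eta(h)>0$, if the commutators of $u$ with $h(\mathcal G)$ are at most $\dt\le\dt_0$, and if $\Bott(h,u)|_{\mathcal P}=0$, then there is a path from $u$ to $1$ which commutes with $h(\mathcal F)$ up to $\ep$ and satisfies
\begin{equation}\label{bound}
\Length(\{u_t\})\le 2\pi+\ep+\frac{K\dt}{m_\eta(h)}.
\end{equation}
Matrix algebras are allowed, and the path stays in the given algebra. In particular, Lin's theorem holds with $\dt$ proportional to the value of the measure distribution at a single radius.

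Both terms in \eqref{bound} are needed. Whether $2\pi$ can be reduced was left open in \cite[Remark 3.13]{L}. Theorem \ref{twopi} computes the best constant for every monomorphism on a finite CW complex. It is $2\pi$, apart from three explicit cases in which it is $\pi$. Theorem \ref{lower} gives a lower bound $c\dt/m_\eta(h)$ on each polyhedron of dimension at least two.

The relation between $\ep$ and $\dt$ can also be made optimal. For a polyhedron and an infinite dimensional codomain, Theorem \ref{linear} gives a path whose commutators with the coordinate functions are $O(\dt)$. The closest earlier estimate that we know is the bound $O(\dt^{2/5})$ of Dor-On, Hall and Kachkovskiy \cite[Lemma 1.3]{DHK}. It concerns two unitary matrices, a case which Theorem \ref{linear} does not cover.

As in \cite{L}, we split off a summand with finite spectrum and use a uniqueness theorem to absorb the remainder. The difficulty is that this summand may be far too small in some parts of $X$. We therefore break the remainder into small pieces, each with trivial Bott map, and use the same summand for one piece after another. The homomorphism is held fixed meanwhile, so that lengths add up but commutator errors do not.

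Section 2 fixes notation. Section 3 treats homotopy after stabilization and the repeated use of a summand. Section 4 shows that the remainder has trace $O(\dt)$. Section 5 breaks it into pieces in the matrix case, where projections cannot be divided. Section 6 proves \eqref{bound}, Section 7 the lower bounds, and Section 8 the linear commutator estimate. Section 9 records what is left open.

\section{Conventions and known facts}

\begin{NN}\label{class}
Let $\mathbf A$ be the class of unital simple $C^*$-algebras which are purely infinite, or are separable and of tracial rank zero. The latter, written $TR(A)=0$, include the matrix algebras. The class is closed under nonzero corners and matrix amplification. Its members have real rank zero and satisfy $K_1=U/U_0$. By \cite{LFU}, two unitaries in $U_0(A)$ are at distance at most $\pi$ in the path length metric.

If $TR(A)=0$, then $A$ has stable rank one and its projections are strictly compared by traces. For every finite set $S\subset A$ and $\gamma>0$ there is a finite dimensional subalgebra $B$ with unit $g$ such that $\|[g,s]\|<\gamma$ and $\dist(gsg,B)<\gamma$ for $s\in S$, and $\tau(1-g)<\gamma$ for $\tau\in T(A)$. See \cite{Lbk}. In an infinite dimensional member of $\mathbf A$, every projection is, for each $n$, a sum of $n$ equivalent projections and one more which is subequivalent to them \cite[Lemma 9.4]{L}.

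We fix a free ultrafilter $\omega$, and $\prod_\omega$ denotes the norm ultraproduct.
\end{NN}

\begin{NN}\label{close}
A \emph{tuple} $a=(a_1,\dots,a_d)$ consists of self-adjoint elements. Tuples and $\R^d$ carry the maximum norm. A \emph{path} is a rectifiable path of unitaries. It \emph{$\kappa$-commutes} with $a$ if $\|[a,u_t]\|<\kappa$ for all $t$.

Power series give the following two facts, with an absolute constant $C$. If $\|u-v\|\le1/2$ for unitaries $u,v$, the path $u\exp(t\log u^*v)$ has length at most $2\|u-v\|$ and commutators at most $C(\|[a,u]\|+\|[a,v]\|)$. If $T$ is within $1/5$ of a unitary, its polar part has commutator at most $C\|[a,T]\|$. We use these to close small gaps in paths.
\end{NN}

\begin{NN}\label{pairs}
Let $Y\subset\R^d$ be a compact polyhedron with coordinate functions $x=(x_1,\dots,x_d)$. A \emph{$\theta$-pair over $Y$} in $A$ consists of a unital completely positive map $\phi:C(Y)\to A$ and a unitary $u\in A$ such that
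$$\|\phi(x_i^2)-\phi(x_i)^2\|\le\theta^2\quad(1\le i\le d),\qquad \|[\phi(x),u]\|\le\theta.$$
A sequence of $\theta_n$-pairs with $\theta_n\to0$ defines a homomorphism of $C(Y\times\T)$ into the ultraproduct. In a \emph{matrix pair} $(a,u)$ we require that $A=M_n$ and that $\phi$ is a homomorphism, which we identify with the commuting tuple $a=\phi(x)$. Its \emph{dimension} is $n$.

Fix a finite set $\mathcal P_Y$ of generators of the groups $K_i(C(Y))$ and $K_i(C(Y);\Z/k)$, where $k$ divides the order of the torsion subgroup of $K_*(C(Y))$. For $\theta$ small in terms of $Y$, the Bott map of a $\theta$-pair is defined on $\mathcal P_Y$ (see \cite[2.4 and 2.10]{L}). We denote it by $\Bott(\phi,u)$, and its component $K^1(Y)\to K_0(A)$ by $\bott$. We identify the $K$-theory of a nonzero corner of a simple algebra with that of the algebra.

The Bott map is additive. It is unchanged by small perturbations of $\phi(x)$ and $u$, hence along paths of $\theta$-pairs, and it vanishes on commuting pairs with finite spectrum. If $(\phi,u)$ is a $0$-pair with $\Bott(\phi,u)=0$, then by \cite{DL}
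\begin{equation}\label{KK}
[f\otimes g\mapsto\phi(f)g(u)]=[f\otimes g\mapsto\phi(f)g(1)]\quad\text{in }KK(C(Y\times\T),A).
\end{equation}
For points $(y_j,\lambda_j)\in Y\times\T$, $1\le j\le N$, the symbols $y$ and $\lambda$ denote the corresponding scalar diagonal tuple and unitary in $M_N(A)$.
\end{NN}

\begin{NN}\label{prop}
Let $a$ be a commuting tuple on a Hilbert space. An operator $T$ has \emph{propagation at most $r$} if $1_S(a)T1_{S'}(a)=0$ whenever $\dist(S,S')>r$. Bernstein's inequality then gives $\|[a,T]\|\le C_dr\|T\|$.

Conversely, fix a Schwartz probability density $k$ on $\R^d$ whose Fourier transform is supported in $(-1,1)^d$. For any $T$, the operator $T_r=\int k(t)e^{it\cdot a/r}Te^{-it\cdot a/r}\,dt$ lies in $C^*(a,T)$ and has propagation at most $r$. Moreover $\|T_r\|\le\|T\|$ and $\|T-T_r\|\le C_d\|[a,T]\|/r$.
\end{NN}

\begin{NN}
For a contraction $T$ and $\lambda^L=1$, put $\Pi_\lambda=L^{-1}\sum_{j=0}^{L-1}\bar\lambda^jT^j$. Then
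\begin{equation}\label{Pi}
\|(T-\lambda)\Pi_\lambda\|\le\frac2L,\qquad
\sum_{\lambda^L=1}\|\Pi_\lambda\xi\|^2=\frac1L\sum_{j=0}^{L-1}\|T^j\xi\|^2 .
\end{equation}
\end{NN}

\part*{Construction of the path}

\section{Stable homotopy}

\begin{lem}\label{Dad}
Let $(\phi,u)$ be a $0$-pair over $Y$ in a unital $C^*$-algebra $B$ satisfying \eqref{KK}, and let $\kappa>0$. There are points $(y_j,\lambda_j)\in Y\times\T$, $j\le N$, and $c=c^*\in M_{N+1}(B)$ such that
$$\|c\|\le\pi,\qquad \|[\phi(x)\oplus y,c]\|<\kappa,\qquad \|u\oplus\lambda-e^{ic}\|<\kappa .$$
\end{lem}

\begin{proof}
We use Dadarlat's theorem \cite[Theorem A]{D} (see also \cite{Lct}). It says that two unital homomorphisms from a separable commutative unital $C^*$-algebra to $B$ with the same $KL$-class become unitarily equivalent, up to a given tolerance on a given finite set, after the same finitely many point evaluations are added to both. So there is a unitary $W$ which nearly commutes with $\phi(x)\oplus y$ and nearly conjugates $1\oplus\lambda$ to $u\oplus\lambda$. Take $c=W(0\oplus\arg\lambda)W^*$.
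\end{proof}

The passage to uniform constants follows Gong and Lin \cite{GL}.

\begin{lem}\label{stable}
For $\kappa>0$ there are $\theta>0$ and $N$ with the following property. If $(\phi,u)$ is a $\theta$-pair over $Y$ in $A\in\mathbf A$ and $\Bott(\phi,u)=0$, then there are at most $N$ points $(y_j,\lambda_j)$ and a path of length less than $\pi+\kappa$ from $u\oplus\lambda$ to $1$ which $\kappa$-commutes with $\phi(x)\oplus y$.
\end{lem}

\begin{proof}
Suppose that there are counterexamples in algebras $A_n$ for $\theta=1/n$ and $N=n$. They define a $0$-pair in $B=\prod_\omega A_n$.

The map $K_1(B)\to\prod_\omega K_1(A_n)$ is bijective, by $K_1=U/U_0$ and the length bound in \ref{class}. The map $K_0(B)\to\prod_\omega K_0(A_n)$ is injective, because projections over $A_n$ with the same class become equivalent after $1_{A_n}$ is added. If $\omega$-almost all $A_n$ are purely infinite, it is onto. Otherwise, by comparison, its range consists of the sequences with uniformly bounded traces. In both cases the cokernel is torsion free. The exact sequences
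$$0\to K_i\otimes\Z/k\to K_i(\,\cdot\,;\Z/k)\to\operatorname{Tor}(K_{1-i},\Z/k)\to0$$
now show that $K_i(B;\Z/k)\to\prod_\omega K_i(A_n;\Z/k)$ is injective.

Hence the pair in $B$ has zero Bott map. Apply Lemma \ref{Dad} with a much smaller $\kappa$ and lift $c$. For $\omega$-almost all $n$, a short path to $e^{ic_n}$ followed by $e^{i(1-t)c_n}$ gives a contradiction.
\end{proof}

The next lemma removes the stabilization. In (2), the commutator bound does not depend on $M$.

\begin{lem}\label{absorb}
Let $p,q_1,\dots,q_k$ be orthogonal projections in $A\in\mathbf A$, and let $w_l\in U_0(q_lAq_l)$. Let $z_1,\dots,z_k\in\R^d$ be such that each point of $Y$ is within $r$ of some $z_l$. Let $a$ be a tuple and $u$ a unitary in $pAp$. Suppose that, for $N$ points $(y_j,\lambda_j)\in Y\times\T$, there is a path of length less than $L$ from $u\oplus\lambda$ to $1$ in $M_{N+1}(pAp)$ which $\kappa$-commutes with $a\oplus y$.

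Then $u\oplus\sum w_l$ is joined to $p+\sum q_l$ by a path which $(\kappa+2r)$-commutes with $a\oplus\sum z_lq_l$, in each of the following cases.
\begin{enumerate}
\item Each $q_l$ dominates $N$ orthogonal copies of $p$. The length is then less than $L+\pi$.
\item $A$ is infinite dimensional, $TR(A)=0$, and $M$ is an integer with $3N\tau(p)<M\tau(q_l)$ for all $\tau$ and $l$. The length is then less than $M(L+\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose orthogonal copies $p_1',\dots,p_N'$ of $p$, with $p_j'\le q_l$ for some $l$ such that $\|y_j-z_l\|\le r$. Inside $\bigoplus q_lAq_l$, move $\sum w_l$ to the unitary which is $\lambda_j$ on $p_j'$ and $1$ elsewhere. The length can be taken less than any given number greater than $\pi$, and this path commutes with $\sum z_lq_l$. Then follow the given path on $p+\sum p_j'$. Replacing each $y_j$ by its $z_l$ changes commutators by at most $2r$.

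(2) We may take the given path to be piecewise exponential, with self-adjoint generators $c_1,\dots,c_s$ satisfying $\sum\|c_i\|<L$. Let $S\subset pAp$ consist of $u$, the $a_i$ and the entries of the $c_i$. Approximate $S$ tracially by a finite dimensional subalgebra $B\subset pAp$. In each summand of $B$, divide a minimal projection into $M$ projections of $A$, each having at most $2/M$ of its trace, and transport them by the matrix units. This gives $M$ projections commuting with $B$ and with sum $1_B$. Add $p-1_B$ to the first. We obtain $p=p_1+\dots+p_M$ with $\tau(p_j)\le3\tau(p)/M$, and with $\|s-\sum_jp_jsp_j\|$ as small as we please for $s\in S$.

Let $u_j$ be the polar part of $p_jup_j$. Compress the generators $c_i$ by $p_j\otimes1$ and close the small gap. This gives a path of length less than $L$ from $u_j\oplus\lambda$ to $1$ which $\kappa$-commutes with $p_jap_j\oplus y$. By comparison, (1) applies to $p_j$. Move $u$ to $\bigoplus u_j$, and apply (1) for $j=1,\dots,M$ in turn, leaving the other summands at rest. The inequalities are strict, so they absorb the approximation errors.
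\end{proof}

\section{Finite dimensional approximations}

In Sections 4 and 5, and in Theorem \ref{cubes}, $Y$ is a union of $k$ closed cubes $Q$ of the grid with vertices $\rho\Z^d$. We write $Q^s$ for the open $s$-neighborhood of $Q$. For a commuting tuple $a$ of matrices, $\nu_a(S)=\rank 1_S(a)$.

\begin{lem}\label{split}
For $0<\theta<\rho$ there is $K$ with the following property. Let $a$ be a commuting tuple with spectrum in $Y$ on a finite dimensional space $H$. Let $u$ be a unitary on $H\oplus\C^z$, $z\ge0$, whose compression $T$ to $H$ satisfies $\|[a,T]\|\le\dt$, where $0<\dt\le1/K$.

Then there are a commuting tuple $b$ on $H$ with spectrum in $Y$, a projection $e$ on $H$ and a unitary $w$ on $eH$, both commuting with $b$, such that $\|a-b\|\le\theta$, $\|ue-w\|\le\theta$ and, for every $Q$,
\begin{align}
\rank\big((1_H-e)1_Q(b)\big)&\le K\dt\,\nu_a(Q^\rho)+Kz,\label{sp1}\\
\rank\big(e1_{Q^{2\rho}}(b)\big)&\ge \nu_a(Q^\rho)/K-Kz.\label{sp2}
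\end{align}
\end{lem}

\begin{proof}
Let $L$ be a large integer depending on $\theta$ and $d$. By \ref{prop} there is a contraction $T'$ with $\|T-T'\|\le1/(4L)$ and propagation at most $r=4LC_d\dt$. We may assume that $r<\theta$.

Partition $\R^d$ into half-open cubical \emph{cells} of side $\theta$. Let $\partial$ be the set of points within $Lr$ of the boundary of a cell. For a uniformly random translate of the partition, a given point lies in $\partial$ with probability at most $2dLr/\theta$. Average the sum over $Q$ of the ratios $\nu_a(Q^\rho\cap\partial)/\nu_a(Q^\rho)$, omitting those with zero denominator. We find one translate such that
\begin{equation}\label{grid}
\nu_a(Q^\rho\cap\partial)\le K_0\dt\,\nu_a(Q^\rho)\quad\text{for all }Q,
\end{equation}
where $K_0$ depends only on $Y$ and $\theta$. We may assume that $K_0\dt\le1/2$.

For each cell $c$ meeting $Y$, choose $y_c\in c\cap Y$. Put $H_c=1_c(a)H$ and $b=\sum y_c1_c(a)$. Let $E_c$ be the subspace of those $\xi\in1_{c\setminus\partial}(a)H$ for which $T^j\xi\in\ker(1-T^*T)$ for $0\le j<L$. Since $\rank(1-T^*T)\le z$, its codimension in $H_c$ is at most $\beta_c=\nu_a(c\cap\partial)+Lz$. Also $(T')^jE_c\subset H_c$ for $j\le L$.

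We construct in two ways a subspace $V_c\subset H_c$ and a unitary $w_c$ on it with
\begin{equation}\label{cell}
\|(T'-w_c)|_{V_c}\|\le4/\sqrt L.
\end{equation}

First, $T'|_{E_c}$ is within $1/(4L)$ of an isometry into $H_c$. Extend this isometry to a unitary of $H_c$, and round the eigenvalues to $L$-th roots of unity. Let $V_c$ be the sum of the intersections of the eigenspaces with $E_c$. Then \eqref{cell} holds, and $V_c$ has codimension at most $L\beta_c$.

Second, form the operators $\Pi_\lambda$ from $T'$. For $\xi\in E_c$ and $j<L$ we have $\|(T')^j\xi\|\ge\frac34\|\xi\|$. By \eqref{Pi}, for some $\lambda$ the compression of $\Pi_\lambda^*\Pi_\lambda$ to $E_c$ has normalized trace at least $1/(2L)$. It is a positive contraction, so it is at least $1/(4L)$ on a subspace of dimension at least $\dim E_c/(4L)$. Let $V_c$ be the image of that subspace under $\Pi_\lambda$, and put $w_c=\lambda$. Then \eqref{cell} follows from \eqref{Pi}.

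In each cell keep the larger of the two subspaces, so that
$$\dim H_c-\dim V_c\le L\beta_c\quad\text{and}\quad \dim V_c\ge\dim E_c/(4L).$$
Let $e$ be the projection onto $\bigoplus V_c$, and let $w=\bigoplus w_c$. A cell with $y_c\in Q$ is contained in $Q^\rho$, and a cell meeting $Q^\rho$ has $y_c\in Q^{2\rho}$. The number of cells is bounded in terms of $Y$ and $\theta$. So \eqref{sp1} and \eqref{sp2} follow from \eqref{grid}.

Finally, $T'$ connects only neighboring cells. Sorting the cells by their indices modulo $3$ gives $\|Te-w\|\le\kappa_L:=4\cdot3^d/\sqrt L+1/(4L)$. For a unit vector $\xi\in eH$,
$$\|u\xi-w\xi\|^2=2-2\operatorname{Re}\langle T\xi,w\xi\rangle\le2\kappa_L.$$
This is at most $\theta^2$ if $L$ is large.
\end{proof}

\begin{lem}\label{splitA}
For $0<\theta<\rho$ there is $K$ with the following property. Let $A\in\mathbf A$ be infinite dimensional with $TR(A)=0$. Let $h:C(Y)\to A$ be a unital homomorphism with $\mu_{\tau\circ h}(Q^\rho)\ge m>0$ for all $\tau$ and $Q$, and let $u$ be a unitary with $\|[h(x),u]\|\le\dt$, where $0<\dt\le1/K$.

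Then there are a projection $e$ and, in $eAe$, a commuting tuple $b$ with finite spectrum in $Y$ and a unitary $w$ with finite spectrum commuting with $b$, such that for all $\tau$ and $Q$
$$\|h(x)e-b\|\le2\theta,\quad \|ue-w\|\le2\theta,\quad \tau(1-e)\le K\dt,\quad \tau(1_{Q^{2\rho}}(b))\ge m/K .$$
\end{lem}

\begin{proof}
By compactness of $T(A)$ there are continuous functions $0\le\psi_Q\le1$, supported in $Q^\rho$, with $\tau(h(\psi_Q))>3m/4$ for all $\tau$. Let $\gamma>0$ be very small compared with $\theta$, $\dt$ and $m$. By \cite[Lemma 5.3]{L}, there are a projection $f$ with $\tau(1-f)<\gamma$ for all $\tau$, and a unital homomorphism $h':C(Y)\to fAf$ with finite dimensional range, such that $h$ is within $\gamma$ of $(1-f)h(1-f)+h'$ on the $x_i$ and the $\psi_Q$. Put $a=h'(x)$.

Apply tracial approximation to $u$, $f$ and the joint spectral projections of $a$. After arbitrarily small perturbations of these elements, there is a finite dimensional subalgebra $B$ whose unit $g$ commutes with them, cuts them into $B$, and satisfies $\tau(1-g)<\gamma$. For small $\gamma$ we have $\|[a,fuf]\|\le2\dt$ and $\tau(g1_{Q^\rho}(a))\ge m/2$.

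Apply Lemma \ref{split} in each summand of $B$, with $H$ the range of $f$ and $z$ the rank of $1-f$. Take direct sums, and cut $b$ down by $e$. On each summand every trace of $A$ is a multiple of the rank. We may therefore add up \eqref{sp1} and \eqref{sp2} with these weights. The terms containing $z$ contribute $O(\gamma)$, and the assertions follow.
\end{proof}

\section{Decomposing pairs of matrices}

We now deform a matrix pair into a sum of pairs of bounded dimension. The extra dimensions used in a cube must be proportional to those already present in that cube, however unevenly the spectrum is distributed. The first lemma is an instance of the construction of Connes and Higson \cite{CH}.

\begin{lem}\label{atom}
Let $Z\subset\R^d$ be a compact polyhedron and $\beta\in\operatorname{Hom}(K^1(Z),\Z)$. There are matrix pairs over $Z$ with arbitrarily small commutators and with $\bott=\beta$.
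\end{lem}

\begin{proof}
By the Universal Coefficient Theorem \cite{RS}, there are a unital representation $\sigma$ of $C(Z)$ on a separable Hilbert space $H$ and a projection $P$, commuting with $\sigma$ modulo the compacts $\mathcal K$, such that the extension $P\sigma(\cdot)P$ has index map $\beta$. Let $(k_n)$ be an approximate unit of $\mathcal K$ quasicentral for $\sigma$, and put $T_n=(1-k_n)P(1-k_n)$. Then $T_n-P\in\mathcal K$ and $\|[T_n,\sigma(f)]\|\to0$.

The homomorphism $f\otimes g\mapsto(\sigma(f)g(T_n))_n$ from $C(Z)\otimes C_0(0,1]$ to $\prod_\omega B(H)$ maps $C(Z)\otimes C_0(0,1)$ into $\prod_\omega\mathcal K$. On the quotient $C(Z)$ it induces the constant sequence $f\mapsto P\sigma(f)P$. By naturality of the index map, the unitaries $v_n=\exp(2\pi iT_n)\in1+\mathcal K$ satisfy $\bott(\sigma,v_n)=\pm\beta$ for $\omega$-almost all $n$. The sign is corrected by taking adjoints.

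Perturb $\sigma(x)$ to a commuting tuple with finite spectrum in $Z$, and $v_n$ to a unitary with $v_n-1$ of finite rank. Then restrict to the finite dimensional invariant subspace generated by the range of $v_n-1$.
\end{proof}

\begin{lem}\label{level}
Let $Z$ be a nonempty union of cubes of $Y$, and let $\theta>0$. There are $\theta'>0$ and $K$ with the following property. Let $(a,u)$ be a matrix $\theta'$-pair over $Y$ of dimension $N$, and let $R\ge\max(1,\nu_a(Y\setminus Z))$. Then there is a matrix $\theta$-pair $(b,v)$ over $Z$ such that:
\begin{enumerate}
\item $(b,v)$ has dimension at most $KN$ and is a direct sum of pairs of dimension at most $K$;
\item a path of length at most $K$, which $\theta$-commutes with $a\oplus b$, joins $u\oplus v$ to a unitary $u'$ with $\rank(u'-1)\le KR$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $(a_n,u_n)$, $N_n$, $R_n$ is a counterexample for $\theta'=1/n$ and $K=n$. Then $N_n>nR_n$. Let $B=\prod_\omega M_{N_n}$, and let $J$ be the closure of the set of bounded sequences of rank $O(R_n)$. The ideal $J$ is the closure of a directed union of corners, each an ultraproduct of matrix algebras. Hence $K_1(B)=K_1(J)=0$, and $K_0(B)$ and $K_0(J)$ consist of the elements of $\prod_\omega\Z$ which are $O(N_n)$ and $O(R_n)$ respectively. So $K_1(B/J)=0$, and $K_0(B/J)=K_0(B)/K_0(J)$ is torsion free. It is divisible because $R_n\ge1$.

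In $B/J$ the pairs define a $0$-pair over $Z$. Let $\beta_1,\dots,\beta_s$ be a basis of $\operatorname{Hom}(K^1(Z),\Z)$. The map $\bott$ of this pair has the form $\sum_j\beta_j(\cdot)[(g_{j,n})_n]$, with integers $g_{j,n}=O(N_n)$. By Lemma \ref{atom}, for large $n$ we can choose pairs over $Z$ with $\bott=\pm\beta_j$, with dimension at most $\sqrt n$, and with commutators tending to $0$. Let $(b_n,v_n)$ be the sum over $j$ of $|g_{j,n}|$ such pairs, taken with the sign opposite to that of $g_{j,n}$. Its dimension is $O(\sqrt nN_n)$.

Form $B'$ and $J'$ in the same way from the pairs $(a_n\oplus b_n,u_n\oplus v_n)$, keeping $R_n$. The resulting $0$-pair over $Z$ in $B'/J'$ has $\bott=0$. Since $K_1(B'/J')=0$ and $K_0(B'/J')$ is divisible, \eqref{KK} holds by \cite{RS}. Apply Lemma \ref{Dad} with a small $\kappa$, and include its finitely many scalar pairs in $(b_n,v_n)$, enlarging $B'$ and $J'$ accordingly. Write $\hat a=(a_n\oplus b_n)_n$ and $\hat u=(u_n\oplus v_n)_n$.

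Lift $c$ to a self-adjoint element of $B'$ of norm at most $\pi$. Replace it by $(1-f)c(1-f)$, with $f$ far out in a quasicentral approximate unit of $J'$. Then $\|[\hat a,c]\|<\kappa$ holds in $B'$. The path $\hat ue^{-itc}$ $\kappa$-commutes with $\hat a$ and ends within $\kappa$ of $1+J'$. Its endpoint is therefore within $\kappa$ of $1+pB'p$ for a projection $p$ of rank $O(R_n)$, and so within $2\kappa$ of a unitary in $1+pB'p$. If $\kappa$ is small, representatives of these elements contradict the choice of $(a_n,u_n)$ for $\omega$-almost all $n$.
\end{proof}

\begin{prop}\label{blocks}
For $\theta>0$ there are $\theta'>0$ and $K$ with the following property. For every matrix $\theta'$-pair $(a,u)$ over $Y$ there are
\begin{enumerate}
\item commuting tuples $c_Q$ with spectrum in $Q$ and dimension at most $K(1+\nu_a(Q))$,
\item a commuting tuple $a'$ with spectrum in $Y$, within $\theta$ of $a\oplus\bigoplus_Qc_Q$, and
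\item a path of length at most $K$ from $u\oplus1$ to a unitary $u'$, which $\theta$-commutes with $a'$,
\end{enumerate}
such that $(a',u')$ is a direct sum of pairs of dimension at most $K$.
\end{prop}

\begin{proof}
Number the cubes so that $r_i=1+\nu_a(Q_i)$ is nonincreasing. Put $r_{k+1}=1$ and $Z_i=Q_1\cup\dots\cup Q_i$. Choose $\theta'=\theta_0\le\dots\le\theta_k=\theta/(4k)$ so that $\theta_{i-1}$ serves in Lemma \ref{level} for the tolerance $\theta_i/3$ and for all of the finitely many possible $Z$. Implied constants depend only on $Y$ and $\theta$.

We construct matrix $\theta_i$-pairs $(a^{(i)},u^{(i)})$, $0\le i\le k$, of dimension $O(r_{i+1})$, such that
\begin{equation}\label{count}
\nu_{a^{(i)}}(Y\setminus Z_j)\le kr_{j+1}\quad\text{for } i<j\le k.
\end{equation}
Begin with $(a,u)$. At step $i$, apply Lemma \ref{level} to $(a^{(i-1)},u^{(i-1)})$ with $Z=Z_i$ and $R=kr_{i+1}$. We get a pair $(b^{(i)},v^{(i)})$ over $Z_i$ of dimension $O(r_i)$, and a path from $u^{(i-1)}\oplus v^{(i)}$ to a unitary $\tilde u$ with $\rank(\tilde u-1)=O(r_{i+1})$.

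Round the joint eigenvalues of $a^{(i-1)}\oplus b^{(i)}$ to nearest vertices of a fixed refinement of the grid with mesh less than $\theta_i/3$. No eigenvalue leaves a cube containing it. The rounded tuple has $O(1)$ distinct eigenvalues, so the range of $\tilde u-1$ generates an invariant subspace of dimension $O(r_{i+1})$. Let $(a^{(i)},u^{(i)})$ be the restriction to this subspace. On its complement $\tilde u=1$. As $b^{(i)}$ has spectrum in $Z_i$, \eqref{count} persists.

Put $(b,v)=\bigoplus_i(b^{(i)},v^{(i)})$, and add $b\oplus b$ to $a$. Each eigenvalue of $b^{(i)}$ lies in some $Q_j$ with $j\le i$, and then $r_i\le r_j$. Thus $b\oplus b=\bigoplus c_Q$ as in (1). The usual rotation joins $u\oplus1\oplus1$ to $u\oplus v\oplus v^*$, with commutators at most $2\|[b,v]\|$ on the added summands. The $k$ paths above then lead to $u'=u^{(k)}\oplus1\oplus v^*$.

Let $a'$ be the tuple obtained after all the roundings. They total at most $\theta/12$, so (2) and (3) hold. Finally, $u^{(k)}$ acts in dimension $O(1)$, the part on which $u'=1$ is a sum of scalar pairs, and $(b,v^*)$ is a sum of pairs of bounded dimension.
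\end{proof}

\section{The Basic Homotopy Lemma --- universal constants}

\begin{thm}\label{cubes}
Let $Y$ be a union of cubes of side $\rho$, and let $\ep>0$. There are $\dt_0,K,n_0>0$ with the following property. Let $A\in\mathbf A$ with $TR(A)=0$, and let $h:C(Y)\to A$ be a unital homomorphism with $\mu_{\tau\circ h}(Q^\rho)\ge m>0$ for all $\tau$ and $Q$. If $A=M_n$, assume also that $\nu_{h(x)}(Q^\rho)\ge n_0$ for all $Q$. Let $0<\dt\le\dt_0$, and let $u$ be a unitary with $\|[h(x),u]\|\le\dt$ and $\Bott(h,u)=0$.

Then a path of length at most $2\pi+\ep+K\dt/m$, which $10\rho$-commutes with $h(x)$, joins $u$ to $1$.
\end{thm}

\begin{proof}
Let $\theta_1$ and $N$ be given by Lemma \ref{stable} for $\kappa=\min(\rho,\ep/2)$. Take $\theta_1<\rho/2$ and small enough for \ref{pairs}. Let $\theta_2\le\theta_1$ be given by Proposition \ref{blocks} for $\theta_1$. Fix $\theta$ much smaller than $\theta_2$ and $\ep$. The constants $c,c_1>0$ and the implied constants below depend only on these choices. We choose $\dt_0$ and $n_0$ last.

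Apply Lemma \ref{splitA}, or Lemma \ref{split} with $z=0$ if $A=M_n$. We can write $e=\sum_Qq_Q$, where the projections $q_Q\le1_{Q^{2\rho}}(b)$ commute with $b$ and $w$, and
\begin{equation}\label{res}
\tau(q_Q)\ge cm,\qquad\text{and}\quad\rank q_Q\ge c\,\nu_{h(x)}(Q^\rho)\ \text{ if }A=M_n.
\end{equation}
In infinite dimensions, divide each joint spectral projection of $(b,w)$ into $k$ parts, each with at least $1/(k+1)$ of its trace, and give one part to each eligible $Q$. In $M_n$, take a joint eigenbasis of the range of $e$, and let $E_Q$ be the set of basis vectors eligible for $Q$. Going through these sets in order of increasing size, select $\lfloor|E_Q|/k\rfloor$ unused vectors from each. This is at least $|E_Q|/(2k)$ if $n_0$ is large. In both cases, assign whatever remains to a cube containing its eigenvalue.

Put $p=1-e$, so that $\tau(p)=O(\dt)$. Let $u^0$ be the polar part of $pup$. Let $\phi=ph(\cdot)p$ in infinite dimensions, and let $\phi$ be the homomorphism given by $bp$ if $A=M_n$. If $\theta$ and $\dt_0$ are small, then $(\phi,u^0)$ is a $\theta_2$-pair with zero Bott map, and $u$ is joined to $u^0\oplus w$ by a path of length less than $\ep/2$ which $\rho$-commutes with $h(x)$. With $z_Q$ the center of $Q$, put $\hat a=\phi(x)\oplus\sum z_Qq_Q$. Then $\|h(x)-\hat a\|<3\rho$. We shall use Lemma \ref{absorb} with $r=\rho/2$.

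\emph{Case 1: $\dt\le c_1m$.} If $c_1$ is small, then $N\tau(p)<\tau(q_Q)$ for all $\tau$ and $Q$. Lemmas \ref{stable} and \ref{absorb}(1) join $u^0\oplus w$ to $1$ with length less than $2\pi+\ep/2$. The path $2\rho$-commutes with $\hat a$, hence $8\rho$-commutes with $h(x)$.

If $\dt>c_1m$, it suffices to find a path of length $O(1+\dt/m)$.

\emph{Case 2: $A$ is infinite dimensional.} Argue in the same way, using Lemma \ref{absorb}(2) with $M=O(1+\dt/m)$.

\emph{Case 3: $A=M_n$.} First move $w$ to $e$ inside $\bigoplus q_QAq_Q$. Apply Proposition \ref{blocks} to $(bp,u^0)$. By \eqref{sp1}, $c_Q$ has dimension $O(1+\dt\,\nu_{h(x)}(Q^\rho))$. By \eqref{res}, this is at most $\frac12\rank q_Q$ when $\dt_0$ is small and $n_0$ is large. Realize $c_Q$ on a subprojection of $q_Q$, and let $q_Q'$ be the rest of $q_Q$. The tuple $\tilde a=a'\oplus\sum z_Qq_Q'$ is within $4\rho$ of $h(x)$. The proposition gives a path of length $O(1)$ to $u'\oplus1$ which $\theta_1$-commutes with $\tilde a$.

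The pair $(a',u')$ has dimension $O(1+\dt n)$ and zero Bott map. It is a sum of matrix $\theta_1$-pairs of bounded dimension. Such pairs form a compact set on which $\Bott$ is locally constant, so only finitely many values $\gamma_1,\dots,\gamma_s$ are possible. The monoid
$$\{(n_j)\in\Z_+^s:\textstyle\sum n_j\gamma_j=0\}$$
is generated by its minimal nonzero elements, and these are finite in number by Dickson's lemma. So the summands can be grouped into pairs of dimension $O(1)$, each with zero Bott map.

Let $D=\min_Q\rank q_Q'$. Then $D\ge\frac c2\max(mn,n_0)$. If $n_0$ is large, each group has dimension at most $D/(2N)$. Combine the groups into pieces of dimension at most $D/N$, all but one of dimension at least $D/(2N)$. The number of pieces is $O(1+(1+\dt n)/D)=O(1+\dt/m)$. Apply Lemmas \ref{stable} and \ref{absorb}(1) to each piece in turn, always with the projections $q_Q'$. The resulting path $2\rho$-commutes with $\tilde a$, hence $10\rho$-commutes with $h(x)$.
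\end{proof}

\begin{thm}\label{main}
Let $X$ be a compact metric space, let $\ep>0$ and let $\mathcal F\subset C(X)$ be finite. There are $\dt_0,\eta,K>0$, a finite set $\mathcal G\subset C(X)$ of Lipschitz functions and a finite set $\mathcal P\subset\underline K(C(X))$ with the following property.

Let $A$ be a unital separable simple $C^*$-algebra of tracial rank zero, possibly a matrix algebra. Let $h:C(X)\to A$ be a unital homomorphism whose spectrum meets every open ball of radius $\eta$. Let $0<\dt\le\dt_0$, and let $u\in A$ be a unitary with
$$\|[h(g),u]\|\le\dt\quad(g\in\mathcal G)\qquad\text{and}\qquad\Bott(h,u)|_{\mathcal P}=0.$$
Then there is a path $\{u_t\}$ from $u$ to $1$ in $A$ with $\|[h(f),u_t]\|<\ep$ for all $f\in\mathcal F$ and all $t$, and with
$$\Length(\{u_t\})\le2\pi+\ep+K\dt/m_\eta(h).$$
\end{thm}

\begin{proof}
Choose a Lipschitz map $g=(g_1,\dots,g_d):X\to\R^d$ such that each $f\in\mathcal F$ is within $\ep/8$ of some $g_j+ig_l$. Put $\rho=\ep/40$. It suffices to find a path which $10\rho$-commutes with $h(g)$.

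Let $X'$ be the set of non-isolated points of $X$, and let $Y$ be the union of the grid cubes meeting $g(X')$. It is a neighborhood of $g(X')$. Hence $E=X\setminus g^{-1}(Y)$ is a finite set of isolated points, and $X_0=X\setminus E$ is clopen. Let $\mathcal G$ consist of the $g_j$ and the characteristic functions $\chi_\xi$, $\xi\in E$. Let $\mathcal P$ consist of the classes $[\chi_\xi]$ and the image of $\mathcal P_Y$ under $g^*:C(Y)\to C(X_0)\subset C(X)$.

Take the constants of Theorem \ref{cubes} for $Y$ and $\ep/2$. (If $X'$ is empty, only the corners $h(\chi_\xi)Ah(\chi_\xi)$ below occur.) Each open set $X_0\cap g^{-1}(Q^\rho)$ is infinite. Choose $\eta$ so small that each of them contains $n_0$ disjoint open $\eta$-balls.

For small $\dt_0$, a path of length $O(\dt)$ moves $u$ to a unitary commuting with all $h(\chi_\xi)$. Its commutator with $h(g)$ is still $O(\dt)$. On $h(\chi_\xi)$ the map $h$ is scalar and the unitary has trivial $K_1$-class, so length $\pi+\ep/2$ suffices there. On $h(\chi_{X_0})$, Theorem \ref{cubes} applies to $h\circ g^*$ with $m=m_\eta(h)$, since normalizing the traces of the corner only increases measures. Run these paths simultaneously at constant speeds.
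\end{proof}

\part*{Optimal estimates}

\section{The Basic Homotopy Lemma --- lower bounds for the length}

Let $X$ be a finite CW complex and let $h:C(X)\to A$ be a unital monomorphism. Let $\ell(h)$ be the infimum of the numbers $L$ for which the Basic Homotopy Lemma holds for $h$ with length $L$. This means that for all $\ep$ and $\mathcal F$ there are $\dt$ and $\mathcal G$ such that every unitary which $\dt$-commutes with $h(\mathcal G)$ and has zero Bott map is joined to $1$ by a path of length at most $L$ which $\ep$-commutes with $h(\mathcal F)$.

\begin{thm}\label{twopi}
Let $A\in\mathbf A$. Then $\ell(h)=2\pi$ if
\begin{enumerate}
\item $\dim X\ge1$ and $K_1(A)\ne0$, or
\item $\dim X\ge2$ and $K_0(A)\neq0$.
\end{enumerate}
In all other cases $\ell(h)=\pi$.
\end{thm}

\begin{proof}
We have $\ell(h)\le2\pi$ by \cite[Theorems 8.3 and 11.3]{L}, and $u=-1$ shows that $\ell(h)\ge\pi$. Put $A_\omega=\prod_\omega A$ and $D=A_\omega\cap h(C(X))'$. For a closed set $Z\subset X$, let $I$ be the ideal of those elements of $D$ which annihilate $h(C_0(X\setminus Z))$. A unitary $u\in1+I$ defines a homomorphism
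$$\Theta_u:C(Z)\otimes C_0(\T\setminus\{1\})\to A_\omega,\qquad f|_Z\otimes g\mapsto h(f)g(u).$$

\emph{Claim.} If $\ell(h)<2\pi$ and $u=(u_n)\in1+I$ with $\Bott(h,u_n)=0$, then $\Theta_u$ is zero on $K$-theory.

Choose $L$ with $\ell(h)<L<2\pi$. There are paths of length at most $L$ from $u_n$ to $1$ which asymptotically commute with $h$ along $\omega$. Their midpoints define a unitary $v\in D$. The spectra of $v$ and $v^*u$ lie in $\{e^{it}:|t|\le L/2\}$. Thus $u=e^{ib}e^{ic}$ with self-adjoint $b,c\in D$ of norm less than $\pi$. In $D/I$ we have $e^{ib}=e^{-ic}$, and the principal logarithm gives $b+c\in I$. So $t\mapsto e^{itb}e^{itc}$ joins $1$ to $u$ inside $1+I$. Hence $\Theta_u$ is null-homotopic, which proves the claim.

In case (1), let $Z=\{\xi,\xi'\}$ consist of two points of one component, and let $0\ne\alpha\in K_1(A)$. Choose nonzero projections in the hereditary subalgebras associated by $h$ with disjoint shrinking neighborhoods of $\xi$ and $\xi'$. Let $u_n$ be a unitary of class $\alpha$ on the first, of class $-\alpha$ on the second, and equal to $1$ elsewhere. Then $u\in1+I$. The evaluations at $\xi$ and $\xi'$ are homotopic, so $\Bott(h,u_n)=0$ for large $n$. But the constant sequence $\alpha$ is in the range of the map induced by $\Theta_u$ into $\prod_\omega K_1(A)$.

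In case (2), let $Z\cong\T$ be the boundary of a disc in $X$, and put $\zeta=e^{2\pi i/n}$. Choose equivalent projections $p_{n,j}$, $j\in\Z/n$, of nonzero class in $K_0(A)$, in the hereditary subalgebras associated with small disjoint neighborhoods of the points $\zeta^j$. Let $u_n$ be the cyclic shift in a copy of $M_n$ with these diagonal projections, extended by $1$. Again $u\in1+I$. The pair $(h,u_n)$ is asymptotically the sum of a pair with unitary $1$ and a matrix pair over the disc. As the disc is contractible, $\Bott(h,u_n)=0$ for large $n$. However, $\Theta_u$ is given by Voiculescu's unitaries \cite{V}, so by \cite{Lo} it sends the Bott element to $\pm([p_{n,0}])_n\ne0$.

In both cases the claim gives $\ell(h)=2\pi$. Three cases remain. If $\dim X=0$, apply \ref{class} in finitely many corners. If $\dim X=1$ and $K_1(A)=0$, the bound $\pi+\ep$ is \cite[Theorem 3.10]{L}. Otherwise $K_0(A)=K_1(A)=0$. Then $A$ and $A_\omega$ are purely infinite simple, and $\underline K(A_\omega)=0$ by the proof of Lemma \ref{stable}. By \cite[Theorem 10.3]{L}, any two unital monomorphisms from a separable commutative unital $C^*$-algebra into $A_\omega$ are approximately unitarily equivalent. For a unitary $u\in D$, compare the inclusion of $C^*(h(C(X)),u)$ with a monomorphism factoring through the continuous functions on the Cantor set. It follows that $u$ is arbitrarily close to some $e^{ic}$, where $\|c\|\le\pi$ and $c$ commutes with $h(\mathcal F)$ arbitrarily well. Applied to a sequence of would-be counterexamples, this gives $\ell(h)\le\pi$.
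\end{proof}

The next example is a quantitative form of \cite[Theorem 9.5]{L}. The estimate uses a smoothed version of the trace of the logarithm of a commutator, which appears in Exel's formula \cite{E}.

\begin{thm}\label{lower}
Let $X\subset\R^d$ be a compact polyhedron with $\dim X\ge2$. There is $f\in C(X)$ such that, for every $\eta>0$ and every finite set $\mathcal G$ of Lipschitz functions, some $c>0$ has the following property.

Let $A\in\mathbf A$ be infinite dimensional with $TR(A)=0$, and let $0<\dt,m\le c$. There are a unital monomorphism $h:C(X)\to A$ and a unitary $u\in A$ with
$$m_\eta(h)\ge m,\qquad\|[h(g),u]\|\le\dt\quad(g\in\mathcal G),\qquad\Bott(h,u)=0,$$
such that every path from $u$ to $1$ with $\|[h(f),u_t]\|<1$ has length at least $c\dt/m$.
\end{thm}

\begin{proof}
Identify a flat disc in $X$ with the unit disc, and let $f$ extend its coordinate $z$. Let $\xi_1,\dots,\xi_l$ be $\eta/2$-dense in $X$. Put $n=\lceil C/\dt\rceil$ and $\zeta=e^{2\pi i/n}$, where $C\ge1$ is large in terms of $\mathcal G$. By \ref{class} we can write
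$$1=e_0+e_1+\dots+e_l+p_1+\dots+p_n,$$
where the $p_j$ are equivalent projections, $0<\tau(e_0)\le m$, and $m\le\tau(e_j)\le2m$ for $j\ge1$. Let $h$ be a monomorphism on $e_0$, evaluation at $\xi_j$ on $e_j$, and evaluation at $\zeta^j$ on $p_j$. Put $e=\sum_{j\ge0}e_j$. Let $u$ be $e$ plus the cyclic shift of the $p_j$. For small $c$ the three displayed conditions hold, $n\ge6$, and $\tau(e)\le s:=(2l+1)m\le1/2$.

Let $\{u_t\}$ be a path as in the statement. We may assume that it is piecewise smooth. Fix a trace $\tau$, and put
$$V=e+\sum\zeta^jp_j,\qquad W_t=u_tVu_t^*V^*.$$
Then $(W_t-1)Vu_t=[u_t,V]$ and $V-h(f)\in eAe$. In the von Neumann algebra of $\tau$, the operators $[u_t,V]$ and $[u_t,h(f)]$ therefore agree on the projection $(1-e)\wedge u_t^*(1-e)u_t$, whose trace is at least $1-2s$. So the spectral projection of $W_t$ for $\{|z-1|\ge1\}$ has trace at most $2s$.

Choose a smooth real function $\psi$ on $\T$ with $\psi(e^{i\vartheta})=\vartheta$ for $|\vartheta|\le\pi/3$, whose angular derivative satisfies $|\psi'-1|\le2$. The element $H_t=-iW_t^*\dot W_t$ has trace zero and norm at most $2\|\dot u_t\|$. Hence
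$$\Big|\frac d{dt}\tau(\psi(W_t))\Big|=\big|\tau\big((\psi'(W_t)-1)H_t\big)\big|\le8s\|\dot u_t\|.$$
Now $|\tau(\psi(W_0))|=2\pi\tau(1-e)/n\ge\pi/n$ and $\psi(W_1)=0$. The length is thus at least $\pi/(8ns)$, which is at least $c\dt/m$ for small $c$.
\end{proof}

\section{The Basic Homotopy Lemma --- linear commutator bounds}

In this section $Y\subset\R^d$ is any compact polyhedron, with a fixed triangulation. The first lemma uses the Mayer--Vietoris and Eilenberg swindle arguments of Higson, Roe and Yu \cite{HRY,Y}; compare also \cite{T}.

Let $A_n$ be unital $C^*$-algebras. Consider finitely supported matrices over $A_n$ indexed by the set $Y\times\R$, and measure support and propagation in $Y$. For a positive null sequence $r=(r_n)$, let
$$R_r\subset\textstyle\prod_\omega A_n\otimes\mathcal K(\ell^2(Y\times\R))$$
be the closure of the set of bounded sequences of such matrices with propagation $O(r_n)$.

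\begin{lem}\label{MV}
If $r\le s$ are positive null sequences, the inclusion $R_r\subset R_s$ induces an isomorphism on $K$-theory.
\end{lem}

\begin{proof}
For a subcomplex $Z$, let $R_r(Z)$ be the ideal obtained by requiring in addition that supports lie within $O(r_n)$ of $Z$. Cutting by characteristic functions gives $R_r(Z\cup Z')=R_r(Z)+R_r(Z')$. Disjoint subcomplexes are at positive distance, and intersecting ones satisfy $\dist(y,Z\cap Z')\le C(\dist(y,Z)+\dist(y,Z'))$. Since the intersection of two ideals is their product, $R_r(Z\cap Z')=R_r(Z)\cap R_r(Z')$. By the Mayer--Vietoris sequence and induction on the number of simplices, it suffices to treat $R_r(Z)\subset R_s(Z)$ for a simplex $Z$.

Fix $v\in Z$, and let $R_v=\prod_\omega A_n\otimes\mathcal K(\ell^2(\{v\}\times\R))$. It does not depend on $r$, so it is enough to prove that $R_v\subset R_r(Z)$ induces an isomorphism. We use the following standard fact. Let $\alpha$ be a homomorphism into a subalgebra $R$ of some $C^*$-algebra, and let $W$ be a partial isometry with $W^*W\alpha=\alpha$ and $W\alpha(T)\in R$ for all $T$. Then $\alpha$ and $W\alpha W^*$ are homotopic in $M_2(R)$, by rotation.

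Let $P$ be the Euclidean nearest point map onto $Z$, and let $k_n=\lceil1/r_n\rceil$. Put $F_{n,0}=\mathrm{id}_Y$ and $F_{n,j}(y)=v+(1-j/k_n)(P(y)-v)$ for $1\le j\le k_n$. These maps are uniformly Lipschitz. On an $O(r_n)$-neighborhood of $Z$, consecutive ones differ by $O(r_n)$. Cover them by injections of $Y\times\R$ into itself with disjoint ranges, and let $V_{n,j}$ be the associated isometries. Define endomorphisms of $R_r(Z)$ coordinatewise by
$$\alpha_0=\operatorname{Ad}V_{n,0},\quad\alpha_1=\operatorname{Ad}V_{n,k_n},\quad
\alpha=\sum_{j=0}^{k_n-1}\operatorname{Ad}V_{n,j},\quad\alpha'=\sum_{j=1}^{k_n}\operatorname{Ad}V_{n,j}.$$
The fact above, with $W=\sum_jV_{n,j+1}V_{n,j}^*$, gives $\alpha_*=\alpha'_*$. It also gives $(\alpha_0)_*=\mathrm{id}$. The orthogonal sums $\alpha_0+\alpha'$ and $\alpha+\alpha_1$ are equal, so $(\alpha_1)_*=\mathrm{id}$. But $\alpha_1$ has range in $R_v$, and by the same fact its restriction to $R_v$ induces the identity of $K_*(R_v)$. So it induces an inverse to the inclusion.
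\end{proof}

\begin{prop}\label{linstable}
There are $\dt_0,C>0$, depending only on $Y$, with the following property. Let $(\phi,u)$ be a $\dt$-pair over $Y$ in $A\in\mathbf A$, with $0<\dt\le\dt_0$ and $\Bott(\phi,u)=0$. Then there are finitely many points $y_j\in Y$ and a path of length less than $C$ from $u\oplus1$ to $1$ which $C\dt$-commutes with $\phi(x)\oplus y$.
\end{prop}

\begin{proof}
Take a fine partition of unity $(f_j)$ on $Y$ and points $y_j\in\operatorname{supp}f_j$. Let $v$ be the column $(\phi(f_j)^{1/2})_j$, and let $D$ be the diagonal tuple with entries $y_j$. Then $v^*v=1$, and $v^*D_iv$ and $v^*D_i^2v$ are as close as we please to $\phi(x_i)$ and $\phi(x_i^2)$. So we can arrange that $\|Dv-v\phi(x)\|\le2\dt$. The symmetry
$$\Sigma=\begin{pmatrix}0&v^*\\ v&1-vv^*\end{pmatrix}$$
commutes with $\phi(x)\oplus D$ up to $O(\dt)$. Conjugation by $\exp(i\pi t(1-\Sigma)/2)$ joins $u\oplus1$ to $1\oplus(vuv^*+1-vv^*)$, with commutators $O(\dt)$. It is therefore enough to treat a unitary in a matrix algebra over $A$ which $\dt$-commutes with a scalar diagonal tuple and has zero Bott map.

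Suppose that $u_n$, over $A_n$, are counterexamples of this kind, with $\dt_n\le1/n$ and $C=n$. Place the diagonal entries at the corresponding points of $Y\times\R$, and extend $u_n$ by $1$. By \ref{prop}, $u=(u_n)$ belongs to $1+R_\dt$.

By Lemma \ref{stable}, after finitely many indices are added, there are paths of length at most $7$ from $u_n$ to $1$ with commutators $\kappa_n\to0$. (One first rotates the added scalars from $1$ to $\lambda_j$.) Parametrized at constant speed, they define a continuous path in $1+R_s$, where $s_n=\max(\kappa_n,\dt_n)$. By Lemma \ref{MV}, $[u]=0$ in $K_1(R_\dt)$.

So $u\oplus1$ is a finite product of exponentials $e^{ic_j}$, with $c_j$ self-adjoint in some $M_l(R_\dt)$. At the cost of an error less than $1/2$, we may replace the $c_j$ by sequences of finitely supported self-adjoint matrices of propagation $O(\dt_n)$. By \ref{prop} and \ref{close}, for $\omega$-almost all $n$ we obtain a path from $u_n\oplus1$ to $1$ which involves finitely many indices, has bounded length, and has commutators $O(\dt_n)$. This is a contradiction.
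\end{proof}

\begin{thm}\label{linear}
Let $Y\subset\R^d$ be a compact polyhedron. There are $\dt_0,C>0$ with the following property. Let $A\in\mathbf A$ be infinite dimensional, let $0<\dt\le\dt_0$, and let $h:C(Y)\to A$ be a unital homomorphism with $\dt$-dense spectrum. If $u\in A$ is a unitary with $\|[h(x),u]\|\le\dt$ and $\Bott(h,u)=0$, then there is a path from $u$ to $1$ with
$$\|[h(x),u_t]\|\le C\dt\quad\text{for all }t.$$
If $A$ is purely infinite, its length can be taken to be at most $C$.
\end{thm}

\begin{proof}
Represent $A$ faithfully, and put $a=h(x)$ and $L=2500$. By \ref{prop} there is a contraction $T\in A$ with $\|T-u\|\le1/(4L)$ and propagation at most $r=4LC_d\dt$. Let $\Lambda$ be a maximal $(2L+4)r$-separated subset of the spectrum of $h$. It is $O(\dt)$-dense in $Y$.

For $z\in\Lambda$, take a nonzero projection $f_z$ in the hereditary subalgebra generated by $h(C_0(O(z,r)))$. By \eqref{Pi} there is a root of unity $\lambda_z$ such that $s=\Pi_{\lambda_z}f_z$ satisfies $\|s\|^2\ge1/(2L)$. Choose a nonzero projection $q_z$ in the hereditary subalgebra generated by $(ss^*-1/(4L))_+$. Then $q_z\le4Lss^*$, so $\|(T-\lambda_z)q_z\|\le4/\sqrt L$.

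The ranges of $q_z$ and $Tq_z$ lie in the spectral subspace of $a$ for $O(z,(L+2)r)$, and these balls are disjoint. With $q=\sum q_z$ and $w=\sum\lambda_zq_z$, it follows that
$$\|uq-w\|\le1/10,\qquad \Big\|aq-\sum_z zq_z\Big\|=O(\dt).$$
Put $p=1-q$. The element $pup+w$ is within $1/5$ of $u$ and commutes with $a$ up to $O(\dt)$. By \ref{close}, $u$ is joined to its polar part $u^0\oplus w$ by a path of length at most $1$ with commutators $O(\dt)$. The pair $(ph(\cdot)p,u^0)$ is an $O(\dt)$-pair with zero Bott map, and $a$ is within $O(\dt)$ of $pap\oplus\sum zq_z$.

Apply Proposition \ref{linstable} to this pair, and then Lemma \ref{absorb} with the projections $q_z$ and a covering radius $O(\dt)$. Part (1) of that lemma applies if $A$ is purely infinite. Part (2) applies, with $M$ large, if $TR(A)=0$.
\end{proof}

\part*{Postlude}

\section{Concluding remarks}

\begin{NN}
Let $X$ be a polyhedron of dimension at least two, and let $A$ be infinite dimensional of tracial rank zero. For small $\ep$ and large $\mathcal F$, Theorems \ref{main} and \ref{lower} show that the worst-case length stays bounded exactly when $\dt/m_\eta(h)$ does. So the obstruction of \cite[Section 9]{L} limits the rate at which a local Bott index can pass through a region of small measure, but it does not prevent the passage.
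\end{NN}

\begin{NN}
The constants $\dt_0$, $K$ and $C$ come from ultraproduct arguments and are not effective. In particular, we have not determined the best coefficient of $\dt/m_\eta(h)$ as a function of $\ep$. We also do not know whether Theorem \ref{linear} holds for matrix algebras on an arbitrary polyhedron. The constants of Section 5 depend on the number of cubes, which grows without bound at scale $\dt$.
\end{NN}

\end{document}
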